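# Frustrated collapse recurs exponentially many times in nonlocal Bose–Einstein gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional attractive condensate with interaction range $\delta$, whose particle number exceeds the collapse threshold by a small amount $h^2$. We prove that an open set of initial states performs $e^{c/h}$ cycles of contraction and re-expansion, with a compression ratio that may itself be as large as $e^{c/h}$. The minimum width and the period are determined with relative error $O(h^2)$, uniformly in $\delta$, with or without a harmonic trap. For purely attractive kernels we also find the sharp lower bound on the width of all negative energy states near the threshold.

## I. Introduction

A nonlinear wave collapses when self-focusing overcomes dispersion. Terms neglected in the model then become important, and they decide what the wave does next.

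In an attractive Bose–Einstein condensate one such term is the finite range of the interaction. Pérez-García, Konotop and García-Ripoll [1] used moments, a Gaussian ansatz and two-dimensional simulations to argue that it has two consequences. Collapse is suppressed, and it is replaced by a sequence of "frustrated collapses" that stop at a width proportional to the range.

The first assertion is established for wide classes of kernels by energy estimates [2]. These estimates do not show that the condensate contracts, rebounds and contracts again. Such cycles are predicted by the modulation theory of Malkin and of Fibich and Papanicolaou [3], which Cao, Musslimani and Titi applied to a nonlocal equation [4]. The leading-order equation for the width that appears below belongs to that theory, which is formal.

Rigorous information on the dynamics is more limited. A single rebound is known for the local equation near special collapsing solutions [5], and Merle studied the limit of vanishing saturation after the collapse time [6]. The closest work known to us is that of Cuccagna and Maeda [7], who proved long-time oscillation of radial solutions near a ground state of minimal mass. There the amplitude is small and the solution stays near one soliton. We know of no proof of repeated cycles of large amplitude.

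Two things make the problem difficult. A tiny amount of radiation emitted at the narrowest point can carry more energy than binds the expanded condensate. Moreover, a trap sends this radiation back. We therefore control the *number* of Bogoliubov excitations, which is scale invariant, and show that the linearized flow conserves it with exponential accuracy. This proves the oscillation scenario of Ref. [1] near the threshold, for exponentially many cycles. We borrow the idea of optimally truncated iterations and slow manifolds from Neishtadt and MacKay [8], and that of superadiabatic projections from Nenciu and from Joye and Pfister [9].

Section II gives the model and the results. In Sec. III we construct a periodic approximate solution, and in Sec. IV we prove that true solutions follow it. Section V treats the minimum width of arbitrary states, and Sec. VI contains the conclusions.

## II. Mathematical model

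We study the nonlocal Gross–Pitaevskii equation

$$i\psi_t=-\Delta\psi+\nu^2|x|^2\psi-(K_\delta*|\psi|^2)\psi,\qquad x\in\mathbb R^2,\tag{1}$$

with $K_\delta(x)=\delta^{-2}K(x/\delta)$ and $\nu\ge0$. It conserves $N=\|\psi\|^2$, where $\|\cdot\|$ is the $L^2$ norm, and

$$H=\int|\nabla\psi|^2+\nu^2|x|^2|\psi|^2-\tfrac12(K_\delta*|\psi|^2)|\psi|^2 .$$

The kernel $K(x)=k(|x|)$ is real. We assume that $k$ is holomorphic in a sector $|\arg r|<\theta_0$ and that

$$|k(r)|\le C|r|^{-2+1/C}e^{-|r|/C},\qquad\int K=1,\qquad\kappa:=\tfrac14\int|x|^2K>0.\tag{2}$$

This covers the Gaussian of Ref. [1] and the exponential and Helmholtz kernels, and it allows changes of sign. Since $K\in L^q$ for some $q>1$, Eq. (1) is mass-subcritical. The usual Strichartz argument [10] gives, for each $L^2$ datum, a unique global solution in $C_tL^2\cap L^3_{t,\rm loc}L^6$.

Let $Q$ be the Townes soliton, the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. Put

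$$N_c=\|Q\|^2=\|\nabla Q\|^2,\qquad I=\|yQ\|^2,\qquad J=\|\nabla(Q^2)\|^2,$$

and $L_+=1-\Delta-3Q^2$, $L_-=1-\Delta-Q^2$, $\Lambda=1+y\cdot\nabla$. We use the following facts [11].

- $L_+$ is invertible on radial functions, $\ker L_-=\operatorname{span}Q$, and $L_+\Lambda Q=-2Q$. Hence $\varphi=L_+^{-1}(|y|^2Q)$ satisfies $\int Q\varphi=I/2$.
- $L_+$ is coercive in $H^1$ on $\{Q,y_jQ,|y|^2Q\}^\perp$, and $L_-$ is coercive in $H^1$ on $\{\Lambda Q,\varphi\}^\perp$.

For $N=N_c+h^2$, the natural width and the effective potential are

$$\lambda_*=\frac{\sqrt{\kappa J}\,\delta}{h},\qquad U(r)=ar^2-\frac1{r^2}+\frac1{2r^4},\qquad a=\frac{I\nu^2\lambda_*^4}{h^2}.\tag{3}$$

We release the condensate at width $R\lambda_*$, where $R\ge2$ and $aR^4\le1$. The last condition says that the trap does not dominate the attraction. Let $r_0\in(\frac12,1)$ be the inner turning point, defined by $U(r_0)=U(R)$.

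**Theorem 1.** *There are $h_0,c,p>0$ depending only on $K$ with the following property. For $0<h\le h_0$ and all $\delta,\nu,R$ as above, there is a function*

$$\Psi(t,x)=\frac1\lambda V\Big(t,\frac x\lambda\Big)\exp\Big(i\int_0^t\frac{dt'}{\lambda^2}+\frac{i\lambda_t|x|^2}{4\lambda}\Big),\tag{4}$$

*with $\lambda(t)$ and $V(t,\cdot)$ periodic of period $T$, such that:*

*(i) $\|V-Q\|_{H^1}=O(h^2)$ and $\|V\|^2=N_c+h^2+O(e^{-c/h})$. With contact interactions, the datum $\Psi(0)$ collapses in finite time.*

*(ii) $\lambda$ is even and decreases from $R\lambda_*$ at $t=0$ to $(r_0+O(h^2))\lambda_*$ at $t=T/2$. The period is*

$$T=(1+O(h^2))\frac{\sqrt I\,\lambda_*^2}{h}\int_{r_0}^R\frac{dr}{\sqrt{U(R)-U(r)}}.\tag{5}$$

*(iii) For every $L^2$ solution $\psi$ of (1) and every integer $n\ge1$,*

$$\sup_{0\le t\le nT}\|\psi(t)-\Psi(t)\|\le\Big(\frac{nR}h\Big)^p\Big(\|\psi(0)-\Psi(0)\|+e^{-c/h}\Big).\tag{6}$$

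*The implied constants depend only on $K$.*

In particular, the error is exponentially small if $n,R\le e^{c/(8ph)}$ and $\|\psi(0)-\Psi(0)\|<e^{-c/(2h)}$. No symmetry or smoothness is required of $\psi(0)$.

**Theorem 2.** *Suppose also that $K\ge0$, and let $\epsilon>0$. For $h\le h_1(K,\epsilon)$, every finite energy solution with $N\le N_c+h^2$ and $H\le0$ satisfies*

$$\sup_{t\in\mathbb R}\|\nabla\psi(t)\|^2\le(2+\epsilon)\,N_c/\lambda_*^2.\tag{7}$$

*The number 2 cannot be lowered.*

Below, $h$ is small and the constants $c,C$ depend only on $K$. Powers of $h$ are absorbed into $e^{-c/h}$ by decreasing $c$.

## III. Weakly nonlocal limit

### A. Moving frame and iteration scheme

For parameters $q=(\gamma,\ell,b,\mu)$ set $\lambda=e^\ell$, $y=x/\lambda$ and $\eta=\delta/\lambda$. Define the unitary map $\mathcal T_qv=\lambda^{-1}e^{i\gamma-ib|y|^2/4}v(y)$. Let $ds=dt/\lambda^2$ and

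$$\gamma_s=1,\qquad\ell_s=-b,\qquad b_s=4\nu^2\lambda^4-b^2-4\omega,\qquad\mu_s=0.\tag{8}$$

Substitution shows that $\psi=\mathcal T_qv$ solves (1) exactly when

$$iv_s=\mathcal Hv,\qquad\mathcal H=1-\Delta+\omega|y|^2-K_\eta*|v|^2.\tag{9}$$

We look for $\omega$ and a radial profile $V=v_1+iv_2$ as functions of $(\ell,b,\mu)$. On such functions $d/ds$ acts as

$$\partial=-b\,\partial_\ell+(4\nu^2\lambda^4-b^2-4\omega)\,\partial_b .$$

With an auxiliary scalar $\alpha$, and with $|v|^2$ read as $v_1^2+v_2^2$, we impose

$$\mathcal Hv_1+\partial v_2=0,\quad\mathcal Hv_2-\partial v_1+\alpha Q=0,\quad\int(v_1^2+v_2^2)=N_c+\mu,\quad\int Qv_2=0.\tag{10}$$

This system, and a second one in Sec. IV, will be solved approximately by the following device.

**Lemma.** *Let $\mathcal X_\rho$, $\rho_1\le\rho\le\rho_2$, be Banach spaces that shrink, and whose norms increase, as $\rho$ increases. Let $\Phi$ satisfy $\|\Phi(0)\|_{\rho_2}\le\epsilon$ and*

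$$\|\Phi(z)-\Phi(z')\|_{\rho-\sigma}\le C_0\frac h\sigma\|z-z'\|_\rho\qquad(C_0\ge1)$$

*whenever $h\le\sigma\le\rho-\rho_1$ and $\|z\|_\rho,\|z'\|_\rho\le2\epsilon$. Then there is $z$ such that $z$ and $\Phi(z)$ have $\mathcal X_{\rho_1}$ norm at most $2\epsilon$, and $\|\Phi(z)-z\|_{\rho_1}\le2\epsilon\,2^{-(\rho_2-\rho_1)/(2C_0h)}$.*

*Proof.* Take $\sigma=2C_0h$ and $z_j=\Phi^j(0)$. By induction, $\|z_{j+1}-z_j\|_{\rho_2-j\sigma}\le2^{-j}\epsilon$ and both iterates lie in the ball of radius $2\epsilon$. Stop at $j=\lfloor(\rho_2-\rho_1)/\sigma\rfloor$. ∎

### B. The profile

Fix a small $\rho_0>0$. For $\rho\le6\rho_0$, let $D_\rho$ be the complex domain

$$\operatorname{dist}\big(\ell,[\log\tfrac{\lambda_*}2,\log R\lambda_*]\big)<\rho,\qquad|b|<(4/\sqrt I+\rho)h,\qquad|\mu-h^2|<\rho h^2 .$$

On it $\eta=O(h)$ and $\nu^2\lambda^4=O(h^2)$, uniformly in $R$.

By (2), $K_\eta=\eta^{-2}k(|y|/\eta)$ is holomorphic in $\ell$ with values in $L^1(e^{|y|}dy)$. Its absolute moments of order $j\le4$ in that space are $O(h^j)$. Analytic continuation gives $\int K_\eta=1$ and $\int|y|^2K_\eta=4\kappa\eta^2$. Taylor's formula then yields

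$$\|K_\eta*f-f\|\le Ch^j\|f\|_{H^j}\ \ (j=1,2),\qquad\|K_\eta*f-f-\kappa\eta^2\Delta f\|\le Ch^4\|f\|_{H^4}.\tag{11}$$

Let $H^j_\rho$ be the Sobolev space with norm $\sum_{|m|\le j}\|e^{\rho\langle y\rangle}\nabla^mf\|$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. Write $v_1=Q+w_1$ and $v_2=w_2$. Let $\mathcal X_\rho$ consist of the bounded holomorphic maps $z=(w_1,w_2,\omega,\alpha)$ from $D_\rho$ to $(H^3_{\rho,\rm rad})^2\times\mathbb C^2$. The linear part of (10) is

$$\mathbb Lz=\Big(L_+w_1+\omega|y|^2Q,\ \ L_-w_2+\alpha Q,\ \ 2\!\int\!Qw_1,\ \ \int\!Qw_2\Big).$$

Since $\int Q\varphi\ne0$, this is an isomorphism onto $(H^1_{\rho,\rm rad})^2\times\mathbb C^2$ for $\rho=0$. Conjugation by the weight changes it by $O(\rho)$, so the same holds uniformly for $\rho\le6\rho_0$.

Thus (10) takes the form $z=\Phi(z)$, where $\Phi$ is $-\mathbb L^{-1}$ applied to the remaining terms. By (11), $\Phi(0)=O(h^2)$. On a ball of radius $O(h^2)$, and with loss $\sigma$ in $\rho$, the remaining terms have these Lipschitz constants.

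- The terms $\partial w_j$ give $Ch/\sigma$. Indeed, Cauchy's estimate costs $1/\sigma$ for $\partial_\ell$ and $1/(h\sigma)$ for $\partial_b$, and their coefficients are $O(h)$ and $O(h^2)$. A variation of $\omega$ multiplies $\partial_bw_j=O(h/\sigma)$.
- The terms $\omega|y|^2w_j$ give $Ch^2/\sigma^2$, because $|y|^2e^{-\sigma\langle y\rangle}\le C/\sigma^2$.
- The local quadratic and cubic terms in $w$ give $Ch^2$. So do the terms $(K_\eta*|v|^2-|v|^2)v_j$, by (11), with the weight placed on $v_j$.

The lemma therefore solves (10) on $D_{5\rho_0}$ up to $O(e^{-c/h})$, with $z=O(h^2)$. Every iterate is real for real parameters, has $w_1,\omega$ even in $b$, and has $w_2,\alpha$ odd in $b$.

Multiply the first two equations of (10) by $v_2$ and $v_1$, subtract and integrate. This gives $\alpha\int Qv_1=\frac12\partial\int(v_1^2+v_2^2)+O(e^{-c/h})$. The third equation and Cauchy's estimate now show that $\alpha=O(e^{-c/h})$. Hence on $D_{4\rho_0}$

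$$\mathcal R:=i\partial V-\mathcal HV=O(e^{-c/h})\quad\text{in }H^1_{4\rho_0}.\tag{12}$$

We next extract the leading terms, shrinking $\rho$ from $5\rho_0$ to $4\rho_0$ in a few fixed steps. The second and fourth equations of (10) give $w_2=O(h^3)$. The other two then read

$$L_+w_1+\omega|y|^2Q=\kappa\eta^2Q\Delta(Q^2)+O(h^4),\qquad2\int Qw_1=\mu+O(h^4).$$

Pair the first with $\Lambda Q$, using $\int|y|^2Q\Lambda Q=-I$ and $\int\Delta(Q^2)\,Q\Lambda Q=-J$. Solving for $\omega$ and $w_1$ and applying Cauchy's estimates, we obtain

$$\omega=\frac{\kappa J\eta^2-\mu}I+O(h^4),\qquad\partial_\mu V=\frac\varphi I+O(h),\qquad\partial_\ell V,\ \partial_bV=O(h).\tag{13}$$

### C. Turning points and period

Set $\mu=h^2$, $r=\lambda/\lambda_*$ and $\beta=\sqrt I\,b/(2h)$. By (8) and (13),

$$\frac{r_s}r=-\frac{2h}{\sqrt I}\beta,\qquad\beta_s=\frac{2h}{\sqrt I}\big[1-\beta^2+ar^4-r^{-2}+O(h^2)\big].\tag{14}$$

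Start from $r=R$, $\beta=0$, $\gamma=0$. Then $\beta$ becomes positive. As long as $0<\beta\le2$ and $r\ge\frac12$, we may integrate $d(\beta^2/r^2)/dr=-U'(r)+O(h^2)r^{-3}$. The result is

$$\beta^2=\Big(1-\frac{r^2}{R^2}\Big)F_h(r),\qquad F_h(r)=F(r)+\frac{\int_r^RO(h^2)x^{-3}dx}{r^{-2}-R^{-2}},\tag{15}$$

where

$$F(r)=\frac{U(R)-U(r)}{r^{-2}-R^{-2}}=1+aR^2r^2-\tfrac12(r^{-2}+R^{-2}).$$

Thus $F_h=F+O(h^2)$, and $F_h'=F'+O(h^2)$ for $r\le1$.

We have $\frac38\le F\le2$ on $[1,R]$, $F'\ge1$ on $(0,1]$, and $F(\frac12)\le-\frac{15}{16}$. Hence $\beta$ stays below 2, and $r$ decreases to a value $r_-=r_0+O(h^2)$ where $\beta$ vanishes. Since $r_0^{-2}\ge2-R^{-2}\ge\frac74$, the bracket in (14) is below $-\frac12$ there. So $r_-$ is reached in finite time.

The equations for $(\ell,b)$ are invariant under $(s,b)\to(-s,-b)$, and the orbit meets $b=0$ twice. It is therefore periodic, with $\ell$ even and $b$ odd. Its periods in $s$ and $t$ are

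$$S=\frac{\sqrt I}h\int_{r_-}^R\frac{dr}{r\beta}\le\frac{C\log R}h,\qquad T=\frac{\sqrt I\lambda_*^2}h\int_{r_-}^R\frac{r\,dr}\beta.\tag{16}$$

On $[1,R]$ we have $F_h=(1+O(h^2))F$. On $[r_-,1]$ the derivative bound gives $F_h(r_-+x)=(1+O(h^2))F(r_0+x)$. This proves (5).

Define $\Psi=\mathcal T_qV$ along this orbit. Then $\Psi(0)$ is real. Let $E_0(v)=\int|\nabla v|^2-\frac12|v|^4$. Since $Q$ is a critical point of $E_0+\|\cdot\|^2$ and $E_0(Q)=0$, we have $E_0(V)=-h^2+O(h^4)<0$.

For contact interactions, the virial identity for this datum gives

$$\|x\psi(t)\|^2=\|x\Psi(0)\|^2\cos^2(2\nu t)+E_0(\Psi(0))\,\nu^{-2}\sin^2(2\nu t),$$

with the obvious limit at $\nu=0$. The right side becomes negative, so that solution collapses. Parts (i) and (ii) of Theorem 1 are proved.

## IV. Analytical results for the full equation

### A. The Bogoliubov operator

Along the orbit just constructed, write $\psi=\mathcal T_q(V+\varepsilon)$ and $u=(\varepsilon,\bar\varepsilon)$. Equation (9) becomes

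$$iu_s=\mathcal Au+f,\qquad\mathcal A=A+B+\omega\sigma_3|y|^2,\qquad\sigma_3=\operatorname{diag}(1,-1).\tag{17}$$

Here $f$ contains $\mathcal R$ and the nonlinear terms, and

$$A=\sigma_3\Big[1-\Delta-Q^2\begin{pmatrix}2&1\\1&2\end{pmatrix}\Big],$$

$$(A+B)u=\sigma_3\Big[(1-\Delta-K_\eta*(V\bar V))u-\binom V{\bar V}K_\eta*(\bar Vu_1+Vu_2)\Big].$$

Put $[u,u']=\langle\sigma_3u,u'\rangle$ for vectors and $Y^\sharp=\sigma_3Y^*\sigma_3$ for operators. Brackets between operators denote commutators. For real parameters $\mathcal A^\sharp=\mathcal A$. Any two $L^2$ solutions of (17), with forcings $f$ and $f'$, therefore satisfy

$$\Big|\frac d{ds}[u,u']\Big|\le\|f\|\|u'\|+\|u\|\|f'\|.\tag{18}$$

For complex parameters we read $\bar V$ as $v_1-iv_2$. For holomorphic families of operators we use the norm

$$\|Y\|_\rho=\sup_{D_\rho}\|e^{\rho\langle y\rangle}Ye^{\rho\langle y\rangle}\|_{L^2\to L^2},\qquad\rho\le4\rho_0 .$$

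Replacing $V$ by $Q$ changes $B$ by $O(h^2)$ in this norm. The remaining entries are combinations of the function $K_\eta*Q^2-Q^2$ and the operator $g\mapsto Q\,K_\eta*(Qg)-Q^2g$. The kernel estimates and duality give

$$\|B\|_\rho\le C,\qquad e^{\rho\langle y\rangle}Be^{\rho\langle y\rangle}=O(h)\ \text{ as a map }H^1\to L^2\text{ and }L^2\to H^{-1}.\tag{19}$$

The generalized kernel $\mathcal N$ of $A$ is spanned by the eight vectors $(Z,\bar Z)$ with [11]

$$Z=iQ,\quad\Lambda Q,\quad i|y|^2Q,\quad\varphi,\quad\partial_jQ,\quad iy_jQ .$$

The form $[\cdot,\cdot]$ is nondegenerate on $\mathcal N$, because $\int Q\Lambda Q=0$ while $\int Q\varphi$, $\int|y|^2Q\Lambda Q$ and $\int y_jQ\partial_jQ$ are nonzero. Let $\mathcal M\subset H^1$ be the complement of $\mathcal N$ for this form. By the coercivity facts of Sec. II, $(u,u')_A=[Au,u']$ is an inner product on $\mathcal M$ equivalent to that of $H^1$.

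The Lax–Milgram lemma gives a bounded inverse $A^{-1}$ on $\mathcal M$, with $(A^{-1}u,u')_A=[u,u']$. Hence $A$ is self-adjoint on $\mathcal M$ and has no spectrum in $(-2g,2g)$ there, for some $0<g<\frac12$. Let $P$ be its positive spectral projection, extended by zero on $\mathcal N$, and let $P'=1-P$.

Let $\Gamma$ be the line $\operatorname{Re}z=g$, oriented upwards. On $\Gamma$ the resolvent $G=(A-z)^{-1}$ is $O(1/|z|)$ on $H^1$. Write $A=\sigma_3(1-\Delta)+W$, and let $G_0$ be the resolvent of the first term. The identity $G=G_0-GWG_0$ gives

$$\|G\|_{L^2\to L^2}\le C|z|^{-1},\qquad\|G\|_{L^2\to H^1}+\|G\|_{H^{-1}\to L^2}\le C|z|^{-1/2}.\tag{20}$$

Conjugation by $e^{\pm\rho\langle y\rangle}$ adds to $A$ a first-order operator of size $O(\rho)$. By a Neumann series, (20) survives this conjugation when $\rho_0$ is small.

With $P_0=\operatorname{diag}(1,0)$, the spectral theorem gives

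$$P-\tfrac12=\frac1{2\pi i}\,{\rm p.v.}\!\int_\Gamma G\,dz,\qquad P-P_0=-\frac1{2\pi i}\int_\Gamma GWG_0\,dz.\tag{21}$$

The second integral converges in $\|\cdot\|_\rho$. So $\|P-P_0\|_\rho\le C$, and the first integral converges strongly on $L^2$.

Finally, $[Pu,u']=(A^{-1}Pu,u')_A$ on $\mathcal M$. Thus $\sigma_3P$ is a bounded, self-adjoint, nonnegative operator on $L^2$, and consequently

$$P^\sharp=P,\qquad[Pu,Pu]=\langle\sigma_3Pu,u\rangle\ge\|Pu\|^2/\|P\|.\tag{22}$$

This quadratic form is the number of excitations of the Townes soliton.

### B. An almost conserved number of excitations

We now deform $P$ into a projection that is almost annihilated by the derivation $\mathcal DY=i\partial Y-[\mathcal A,Y]$. Define

$$\mathcal S(Y)=\frac1{2\pi i}\int_\Gamma P'GYGP\,dz.$$

By (20), $\mathcal S$ is bounded for $\|\cdot\|_\rho$. We have $[A,GYG]=YG-GY$. Together with (21) and the closedness of $A$, this shows that $\mathcal S(Y)$ preserves $H^2$ and that

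$$[A,\mathcal S(Y)]=P'YP.\tag{23}$$

For $X=P'XP$, the operator $E=P+X$ is a projection. Since $P_0$ commutes with $\sigma_3|y|^2$,

$$(1-E)\mathcal DE=\mathcal G(X)-[A,X],\tag{24}$$

where

$$\mathcal G(X)=i\partial X-(1-E)BE-\omega(1-E)\big[\sigma_3|y|^2,E-P_0\big]=P'\mathcal G(X)P.$$

The unbounded potential now meets only the localized operator $E-P_0$.

We apply the lemma to $\Phi=\mathcal S\circ\mathcal G$, for $2\rho_0\le\rho\le3\rho_0$. Expand

$$(1-E)BE=P'BP+P'BX-XBP-XBX.$$

When $\mathcal S$ acts on one of the first three terms, $B$ stands next to a resolvent, because $P$ commutes with $G$. By (19) and (20), the integrand is then $O(h|z|^{-3/2})$, times $\|X\|_\rho$ if $X$ is present. In particular $\Phi(0)=O(h)$.

On a ball of radius $O(h)$, the term $XBX$ has Lipschitz constant $Ch$. As in Sec. III B, the term $i\partial X$ gives $Ch/\sigma$ and the term with $\omega$ gives $Ch^2/\sigma^2$.

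The lemma yields $\tilde X$ and $X=\Phi(\tilde X)$, both $O(h)$, which differ by $O(e^{-c/h})$ in $\|\cdot\|_{2\rho_0}$. By (23) and (24),

$$(1-E)\mathcal DE=\mathcal G(X)-\mathcal G(\tilde X)=O(e^{-c/h})\quad\text{in }\|\cdot\|_{\rho_0}.$$

Return to real parameters, and symmetrize $E$ by the Kerzman–Stein formula [12]:

$$\Pi=E\,\Omega^{-1},\qquad\Omega=1+E-E^\sharp=1+X-X^\sharp .$$

From $E^\sharp\Omega=E^\sharp E=\Omega^\sharp E$ we get $\Pi^\sharp=\Pi$. Then $E\Pi=\Pi$ implies $\Pi E^\sharp=\Pi$, and so $E=\Pi\Omega=\Pi E$ and $\Pi^2=\Pi$.

The operator $X$ preserves $H^2$ and has a bounded commutator with $A$. By duality the same is true of $X^\sharp$, and by the Neumann series it is true of $\Pi$. Also $e^{\rho_0\langle y\rangle}(\Pi-P_0)e^{\rho_0\langle y\rangle}$ is bounded. Hence $\Pi$ preserves $\{u\in H^2:|y|^2u\in L^2\}$, and $\mathcal D\Pi$ is bounded.

Applying $\mathcal D$ to $\Pi=\Pi^2$ and to $\Pi=E\Pi$ gives

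$$\mathcal D\Pi=Y-Y^\sharp,\qquad Y=(1-\Pi)\mathcal D\Pi=(1-\Pi)(1-E)(\mathcal DE)\Pi .$$

Moreover $v=\Pi u$ satisfies $v=Pv+Xv$, so (22) applies up to $O(h)\|v\|^2$. We conclude that

$$\|\mathcal D\Pi\|\le Ce^{-c/h},\qquad\|\Pi-P\|\le Ch,\qquad[\Pi u,\Pi u]\ge c\|\Pi u\|^2.\tag{25}$$

If $u$ solves (17), then $\Pi u$ solves it with forcing $(\mathcal D\Pi)u+\Pi f$. For $L^2$ solutions this follows by treating $(W+B)u+f$ as a source and approximating the source and the datum by Schwartz functions. Put

$$m(s)=\sup_{[0,s]}\|u\|,\qquad\mathcal E(s)=\|u(0)\|+se^{-c/h}m(s)+\int_0^s\|f\| .$$

Integrating (18) for the pair $(\Pi u,\Pi u)$ and using (25), we obtain

$$\sup_{[0,s]}\|\Pi u\|\le C\mathcal E(s).\tag{26}$$

### C. Collective modes

Eight directions remain to be controlled. The first four are $Z_j=\mathcal T_q^{-1}\partial_{q_j}(\mathcal T_qV)$, that is,

$$Z_1=iV,\quad Z_2=-\Lambda V+\tfrac{ib}2|y|^2V+\partial_\ell V,\quad Z_3=-\tfrac i4|y|^2V+\partial_bV,\quad Z_4=\partial_\mu V.$$

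The other four are $\partial_jV$ and $iy_jV$. By (13), the vectors $e_j=(Z_j,\bar Z_j)$ lie within $O(h)$ of a fixed basis of $\mathcal N$.

Write (8) in the time $t$ as $q_t=\mathbf F(q)$. Along every real orbit in $D_{4\rho_0}$, the function $\mathcal T_qV$ solves (1) with error $\lambda^{-2}\mathcal T_q\mathcal R$. Differentiate this identity in $q$. By (12) and Cauchy's estimates, $\sum_{j\le4}\zeta_je_j$ solves (17) with forcing $O(e^{-c/h})|\zeta|$ whenever $\zeta_t=D\mathbf F\,\zeta$. With $\phi=4\nu^2\lambda^4-b^2-4\omega$, this system reads

$$\zeta_{1,s}=-2\zeta_2,\quad\zeta_{2,s}=2b\zeta_2-\zeta_3,\quad\zeta_{3,s}=(\phi_\ell-2\phi)\zeta_2+\phi_b\zeta_3+\phi_\mu\zeta_4,\quad\zeta_{4,s}=0.$$

In the variables $(h^3\zeta_1,h^2\zeta_2,h\zeta_3,\zeta_4)$ its matrix is $O(h)$. Over at most one period, in either direction, the propagator in these variables is thus bounded by $e^{ChS}\le R^C$.

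The monodromy matrix $M$ is block triangular, with diagonal blocks $1$, $M_2$, $1$. The $2\times2$ block $M_2$ has eigenvalue 1, since $(\ell_t,b_t)$ is a nonzero periodic solution. Its determinant is 1, since the trace $2b+\phi_b$ is odd in $s$. Hence $(M-1)^4=0$ and $\|M^{\pm n}\|\le n^3(R/h)^C$.

For the last four modes, apply $\partial_j$ and $iy_j$ to (12). It follows that $\xi\,\partial_jV+\chi\,iy_jV$ solves the linearized equation up to $O(e^{-c/h})(|\xi|+|\chi|)$, provided that $\xi_s=-2\chi$ and $\chi_s=2\omega\xi$.

This is the motion of the center of mass. Indeed, (8) gives $\lambda_{tt}+4\nu^2\lambda=4\omega/\lambda^3$, so $x_c=\lambda\xi$ satisfies $\ddot x_c+4\nu^2x_c=0$ in the time $t$. If $|\xi|+|\chi|\le1$ at some time, conservation of $\dot x_c^2+4\nu^2x_c^2$ gives $|\dot x_c|\le C/\lambda_*$ at all times. Therefore $|\xi|+|\chi|\le CR^2(1+nS)$ during $n$ periods.

All eight coefficients thus propagate between any two times of $[0,nS]$ with norm at most $(nR/h)^C$. Apply (18) with $u'=\sum\zeta_je_j$, choosing $\zeta$ to be a coordinate vector at the final time. This gives

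$$|[u,e_j](s)|\le(nR/h)^C\,\mathcal E(s),\qquad0\le s\le nS.\tag{27}$$

### D. Nonlinear terms

The isometry $(u_1,u_2)\mapsto(\bar u_2,\bar u_1)$ anticommutes with $A$ and fixes $u=(\varepsilon,\bar\varepsilon)$. So the negative spectral part of $u$ has the same norm as $Pu$. The part of $u$ in $\mathcal N$ is determined by its pairings with $\mathcal N$. Absorbing the $O(h)$ differences, we find

$$\|u\|\le C\|\Pi u\|+C\sum_j|[u,e_j]| .$$

By (26) and (27), $m(s)\le(nR/h)^C\mathcal E(s)$ for $s\le nS$.

Since $\|K_\eta\|_{L^1}\le C$, the inequalities of Young and Hölder give

$$\|f\|\le C\big(e^{-c/h}+\|\varepsilon\|_{L^6}^2+\|\varepsilon\|_{L^6}^3\big).$$

On $s$-intervals of length at most one, $-\Delta+\omega(s)|y|^2$ satisfies uniform Strichartz estimates. This is because $\omega=O(h^2)$, so a lens transformation with scale factor close to one reduces it to $-\Delta$. Also $W+B$ is bounded on $L^2$. The norm $Z=\|\varepsilon\|_{L^3L^6}$ on such an interval therefore satisfies

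$$Z\le C(m+e^{-c/h}+Z^2+Z^3).$$

While $m$ is below a fixed small $m_0$, continuity in the length of the interval gives $Z\le C(m+e^{-c/h})$. Summing over intervals, $\int_0^s\|f\|\le C(1+s)(m^2+e^{-c/h})$.

Let $d=\|\psi(0)-\Psi(0)\|+e^{-c/h}$ and $\Theta=(nR/h)^C$, with $C$ large. We have shown that

$$m(s)\le\Theta\,\big(d+m(s)^2\big)\qquad\text{as long as }s\le nS\text{ and }m(s)\le m_0 .$$

If $8\Theta^2d\le1$, continuity of $m$ gives $m(nS)\le2\Theta d$. Otherwise, conservation of $N$ gives $\|\psi-\Psi\|\le d+C\le C\Theta^2d$. In both cases (6) holds, and Theorem 1 is proved. ∎

## V. Minimum width of arbitrary states

Let $K\ge0$, and take any sequence of nonzero states with $H\le0$, $N\le N_c+h^2$ and $h\to0$. Put $\lambda=\|\nabla Q\|/\|\nabla\psi\|$, $v(y)=\lambda\psi(\lambda y)$ and $\eta=\delta/\lambda$. Let $\hat K(\xi)=\int K\cos(\xi\cdot x)\,dx$, and let $\mathcal F$ be the unitary Fourier transform. Then $H\le0$ implies

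$$E_0(v)+\tfrac12\int\big(1-\hat K(\eta\xi)\big)\,\big|\mathcal F(|v|^2)\big|^2d\xi\le0 .$$

The integrand is nonnegative. The sharp Gagliardo–Nirenberg inequality [13] gives $E_0(v)\ge(1-N/N_c)\|\nabla v\|^2\ge-h^2$. So the integral is at most $2h^2$, $E_0(v)\to0$ and $\|v\|^2\to N_c$.

A sequence with these properties and $\|\nabla v\|=\|\nabla Q\|$ converges to $Q$ in $H^1$, up to phases and translations [13]. Hence $|v|^2\to Q^2$ in $L^2$ after translation. Since $\hat K<1$ away from the origin and $\hat K\to0$ at infinity, we must have $\eta\to0$.

Now $(1-\hat K(\eta\xi))/\eta^2\to\kappa|\xi|^2$, and Fatou's lemma gives $\kappa J\le\liminf2h^2/\eta^2$. Equivalently, $\liminf\lambda^2/\lambda_*^2\ge\frac12$. As $N$ and $H$ are conserved, this proves (7).

For sharpness, fix $R$, take $aR^4\le\frac12$, and let $\psi(0)=\Psi(0)$. Its energy is

$$H=\frac{h^2}{R^2\lambda_*^2}\Big(aR^4-1+\frac1{2R^2}+O(h^2)\Big)<0 .$$

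By Theorem 1, $\psi(T/2)$ tends to $Q$ in $L^2$ as $h\to0$, after rescaling by $\lambda(T/2)$ and removing a phase. Lower semicontinuity of the gradient norm and $r_0^{-2}\ge2-R^{-2}$ give

$$\liminf_{h\to0}\lambda_*^2\|\nabla\psi(T/2)\|^2\ge(2-R^{-2})N_c .$$

Since $R$ is arbitrary, Theorem 2 follows. ∎

## VI. Conclusions

We have proved that a finite interaction range turns the collapse of a slightly supercritical planar condensate into an oscillation that repeats exponentially many times. For large compression ratios, each contraction stops at the width

$$\lambda_{\min}\simeq\delta\sqrt{\frac{\kappa J}{2(N-N_c)}} .$$

For nonnegative kernels, no negative energy state is asymptotically narrower. At fixed $N$ this is the proportionality to $\delta$ proposed in Ref. [1], now with the exact leading coefficient near the threshold.

The uniformity in $R$ also permits very deep contractions. In a fixed trap and for any $k$, take $h=c_k/|\log\delta|$ with $c_k$ small, and $aR^4=1$. As $\delta\to0$, the condensate oscillates $\delta^{-k}$ times between widths of order $|\log\delta|^{-1/2}$ and $\delta|\log\delta|$.

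Theorem 1 concerns two dimensions, isotropic traps and data near the constructed profile. It does not cover three dimensions or the strongly supercritical Gaussian data simulated in Ref. [1]. Formal theory predicts radiation at a rate $e^{-C/h}$ [3], which suggests that the exponential scale in (6) is the natural one. We have not proved a matching lower bound on the radiation.

## References

[1] V. M. Pérez-García, V. V. Konotop and J. J. García-Ripoll, arXiv:cond-mat/9912301.

[2] J. Ginibre and G. Velo, Math. Z. **170**, 109 (1980); S. K. Turitsyn, Theor. Math. Phys. **64**, 797 (1985); O. Bang, W. Krolikowski, J. Wyller and J. J. Rasmussen, Phys. Rev. E **66**, 046619 (2002); F. Maucher, S. Skupin and W. Krolikowski, Nonlinearity **24**, 1987 (2011).

[3] V. M. Malkin, Physica D **64**, 251 (1993); G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999).

[4] Y. Cao, Z. H. Musslimani and E. S. Titi, arXiv:0811.3729.

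[5] F. Merle, Comm. Pure Appl. Math. **45**, 203 (1992); F. Merle, P. Raphaël and J. Szeftel, Amer. J. Math. **135**, 967 (2013).

[6] F. Merle, Commun. Math. Phys. **149**, 377 (1992).

[7] S. Cuccagna and M. Maeda, arXiv:1809.06584.

[8] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); R. S. MacKay, "Slow manifolds", in *Energy Localisation and Transfer* (World Scientific, 2004).

[9] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993).

[10] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[11] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, arXiv:math/0611483, Sec. 2.1.

[12] N. Kerzman and E. M. Stein, Math. Ann. **236**, 85 (1978).

[13] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); Comm. Partial Differential Equations **11**, 545 (1986); M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).
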